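\documentclass[aps,prc,twocolumn]{revtex4-1}
\usepackage{amsmath}
\newcommand{\Kn}{\mathrm{Kn}}

\begin{document}

\title{Medium response in $\gamma$-jet fragmentation functions beyond instantaneous thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Coupled transport and hydrodynamic models calculate the soft part of $\gamma$-jet fragmentation functions by instantly thermalizing all partons below an energy cut-off and smearing them in space. We show that this source term is correct only at zeroth order in the Knudsen number, and we derive the next order for an arbitrary background flow. If the plasma is conformal near the jet, the whole first-order correction is obtained by letting each soft parton stream freely over a length $\ell(E)$ before it is deposited. This length is the function that determines the viscous correction $\delta f$, and its thermal average is $5\eta/(sT)$. The resulting fragmentation functions are independent of the cut-off up to terms of second order. We also show that the nonlinear response makes hadron spectra depend logarithmically on the smearing width, with a coefficient $(dE/dx)/(4\pi\eta)$, and we give the counterterm that removes this dependence. For Bjorken flow we obtain the viscosity dependence in closed form. The viscous correction to the soft multiplicity from a collinear deposit is $9/4$ times as large as with instantaneous thermalization. Inside the jet cone, rapidity diffusion and $\delta f$ give sizable corrections of opposite sign.
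\end{abstract}

\maketitle

\section{Introduction}

Jets lose energy as they cross the quark-gluon plasma (QGP) formed in high-energy heavy-ion collisions. The lost energy excites a Mach cone and a diffusion wake \cite{CST} and reappears in soft hadrons. Jets recoiling against a direct photon are well suited to the study of this medium response, because the photon calibrates the initial parton. Their fragmentation functions in Pb+Pb collisions show an excess of hadrons below a transverse momentum of about 3 GeV \cite{CMS,ATLAS}.

Chen, Cao, Luo, Pang and Wang \cite{Chen20} described this excess with the coupled linear Boltzmann transport and hydrodynamic (CoLBT-hydro) model \cite{Chen18} and traced it to jet-induced medium excitation. They reported a weak dependence on the shear viscosity $\eta$ and left its detailed study open. The viscosity dependence of jet-hadron correlations was later examined numerically \cite{Yang}. The hydrodynamic response can now be evaluated quickly with linearized templates \cite{Wake20,EWake} or a generative model trained on CoLBT-hydro \cite{Wu}, and its late-time form in Bjorken flow is known analytically \cite{An}. The spectra of Refs.~\cite{Chen20,Yang,EWake,Wu} all assume that energy becomes part of the fluid at the point where it leaves the jet sector. A delay has been modeled by causal diffusion, with adjustable parameters \cite{Tachibana}.

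The source term can instead be derived by matching to a microscopic theory. The closest earlier work is that of Chesler and Yaffe \cite{CY} and of Hong, Teaney and Chesler \cite{HTC}, who wrote the correction to the source as the divergence of a local stress. They considered the linear response to a heavy quark moving steadily through a static plasma, and Ref.~\cite{HTC} fitted the coefficients to numerical solutions. More recent studies follow jets to equilibrium in kinetic theory \cite{Bog,Soudi} and examine the non-hydrodynamic part of the wake \cite{Kurkela}. To our knowledge, the matched source for an arbitrary parton in an arbitrary flow has not been given, nor has its nonlinear renormalization. Without the former, the soft fragmentation function has an error of the same order as the viscous effects one would like to measure.

In this paper, we will derive both. We first introduce the response kernel of the fragmentation function. We then obtain the correction from the finite thermalization length, which removes the dependence on the cut-off, and the nonlinear counterterm, which removes the dependence on the smearing. Finally we work out the viscosity dependence for Bjorken flow. All results are analytic, and are obtained by expanding in gradients and in the deposited momentum.

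\section{CoLBT-hydro model and its response kernel}

In CoLBT-hydro, a parton is propagated by the linear Boltzmann transport (LBT) model while its energy $E=p\cdot u$ in the local rest frame exceeds $p_{\rm cut}=2$ GeV. Softer partons enter the hydrodynamic equations $\partial_\mu T^{\mu\nu}=J^\nu$ through
\begin{equation}
J^\nu(x)=\sum_\alpha \epsilon_\alpha\, p_\alpha^\nu\, G_\sigma(x-x_\alpha).
\label{eq:old}
\end{equation}
Here $x_\alpha$ is the point of transfer, and $\epsilon_\alpha=-1$ for the ``negative'' partons removed from the medium and $+1$ otherwise. We take $G_\sigma$ to be a normalized spatial Gaussian of width $\sigma$ in the local rest frame.

The medium contribution to the fragmentation function is the jet-induced change $\delta N$ of the Cooper-Frye yield
\begin{equation}
N(\xi)=\sum_h\int\!\frac{g_h\,d^3p}{(2\pi)^3p^0}\int\! d\Sigma\cdot p\, f_h\,
\delta\big(\xi-\xi(p)\big)\,\theta(R-r).
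\label{eq:N}
\end{equation}
The variable $\xi$ is the logarithm of the inverse momentum fraction, relative to either the photon or the jet, and $r$ is the angular distance from the jet axis. Everything below holds for any yield of this type, including the transverse momentum that the medium adds to the reconstructed jet.

We use the metric $(+,-,-,-)$ and write $e$ for the energy density, $w=sT$ for the enthalpy density and
\begin{equation}
\lambda=\eta/(sT)
\end{equation}
for the viscous length. Latin indices refer to the local rest frame, and $\langle ij\rangle$ denotes the symmetric traceless part.

We make two assumptions. First, the plasma near the jet is conformal, close to local equilibrium and free of net charges. The equation of state elsewhere and the background flow are arbitrary. Second, the thermalization length $\ell$ defined below is small compared with a macroscopic length $L$, so that $\Kn=\ell/L\ll1$. Here $L$ is the shortest scale on which the background, the energy loss rate and the kernel in Eq.~(\ref{eq:kernel}) vary. It is also no larger than the distance from the deposits to the freeze-out surface.

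The response kernel is
\begin{equation}
\psi_\nu(x)=\left.\frac{\delta N(\xi)}{\delta J^\nu(x)}\right|_{J=0}.
\label{eq:kernel}
\end{equation}
It is evaluated in viscous hydrodynamics on the actual background, so it contains radial flow, viscous propagation and $\delta f$ at freeze-out. It is smooth even though the wake of a point source is not, because Eq.~(\ref{eq:N}) is an integral with a smooth thermal weight. At linear order, Eq.~(\ref{eq:old}) gives
\begin{equation}
\delta N=\sum_\alpha\epsilon_\alpha\,p_\alpha\cdot\psi(x_\alpha),
\label{eq:LO}
\end{equation}
up to relative corrections $O(\sigma^2/L^2)$.

We will need one property of $\psi$. Let $b=(\delta e,\delta u^\mu)$ be any perturbation confined to a bounded region near the jet, and let $\mathcal L^{\mu\nu}[b]$ be the linearized stress tensor. The source $J^\nu=\partial_\mu\mathcal L^{\mu\nu}[b]$ produces exactly the perturbation $b$, and so leaves the freeze-out unchanged. Therefore $\int d^4x\,\mathcal L^{\mu\nu}[b]\,\partial_\mu\psi_\nu=0$ for every $b$. At zeroth order in gradients,
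\begin{equation}
\mathcal L^{\mu\nu}=\frac{\delta e}{3}(4u^\mu u^\nu-g^{\mu\nu})+w(u^\mu\delta u^\nu+u^\nu\delta u^\mu),
\end{equation}
which gives
\begin{equation}
3\partial_0\psi_0+\partial_i\psi_i=0,\qquad \partial_0\psi_i+\partial_i\psi_0=0
\end{equation}
in the rest frame. For any null vector $v^\mu=(1,\vec v)$ it follows that
\begin{equation}
v^\mu v^\nu\partial_\mu\psi_\nu=v^{\langle i}v^{j\rangle}\partial_i\psi_j+O(\Kn\,\psi/L).
\label{eq:null}
\end{equation}
In words, moving a null momentum along its own direction has the same effect on the hadron spectrum as adding a shear stress.

\section{$\gamma$-jet fragmentation function with a finite thermalization length}

We now replace instantaneous thermalization by kinetic theory near the jet. The collision term may be any local one for massless partons that conserves four-momentum, obeys detailed balance and changes particle number, such as that of Ref.~\cite{AMY}. Flavor charges do not affect charge-summed yields at zero net density, so four-momentum is the only relevant conserved quantity. Species labels are included in $p$.

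Let $\Phi(x,p)$ be the mean change of $N$ caused by one extra parton at $(x,p)$, including all its descendants, recoils and negative partons. This is the importance function of neutron transport \cite{Lewins}. The argument used above for $\psi$ shows that $\Phi$ obeys the adjoint of the linearized Boltzmann equation,
\begin{equation}
v^\mu\partial_\mu\Phi=C\Phi,\qquad v^\mu=p^\mu/E.
\label{eq:back}
\end{equation}
This equation contains no cut-off.

Conservation of four-momentum gives $Cp^\nu=0$ exactly. Since the background is near equilibrium, $C=C_0[1+O(\Kn)]$, with $C_0$ the equilibrium operator. By detailed balance, $C_0$ is non-negative and self-adjoint in the product
\begin{equation}
(A,B)=\int\!\frac{d^3p}{(2\pi)^3}\,\tilde f\,AB,\qquad \tilde f=f_0(1\pm f_0),
\end{equation}
where a sum over species and internal states is understood. It is the same operator that relaxes $\delta f/\tilde f$ in the forward equation.

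We separate the zero modes,
\begin{equation}
\Phi=p\cdot\tilde\psi+\varphi,\qquad (p^\nu,\varphi)=0,
\label{eq:split}
\end{equation}
and determine the two terms by a Chapman-Enskog expansion.

To identify $\tilde\psi$, inject partons at a rate $\tilde f\,p\cdot j(x)$ with a smooth vector $j$. This supplies the four-momentum $J^\nu=(p^\nu,p\cdot j)$. By Eq.~(\ref{eq:split}), the response is exactly $\int d^4x\,\tilde\psi\cdot J$. On the other hand, such an injection only shifts the temperature and velocity in $f_0$. It drops out of the first-order Chapman-Enskog equation, which is the projection orthogonal to $p^\nu$. The plasma therefore follows the Navier-Stokes equations with source $J^\nu$, up to terms of second order in gradients. Since $J^\nu$ is arbitrary,
\begin{equation}
\tilde\psi=\psi+O(\Kn^2\psi).
\label{eq:psi}
\end{equation}

To find $\varphi$, insert Eq.~(\ref{eq:split}) into Eq.~(\ref{eq:back}). The terms $v\cdot\partial\varphi$ and $(C-C_0)\varphi$ are smaller than $C_0\varphi$ by a factor $\Kn$. With Eq.~(\ref{eq:null}), the leading equation is
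\begin{equation}
C_0\varphi=E\,v^{\langle i}v^{j\rangle}\partial_i\psi_j .
\end{equation}
The right side is orthogonal to the zero modes. Rotational invariance then gives $\varphi=\ell(E)\,E\,v^{\langle i}v^{j\rangle}\partial_i\psi_j$, where $\ell$ is defined by
\begin{equation}
C_0\!\left[\ell(E)\,E\,v^{\langle i}v^{j\rangle}\right]=E\,v^{\langle i}v^{j\rangle}.
\label{eq:ell}
\end{equation}
Using Eq.~(\ref{eq:null}) once more, $\varphi=\ell\,v^\mu\partial_\mu(p\cdot\psi)$, which is the first term of a Taylor expansion along the flight path of the parton. Hence
\begin{equation}
\boxed{\;\delta N(\xi)=\sum_\alpha\epsilon_\alpha\,p_\alpha\cdot\psi\big(x_\alpha+\ell(E_\alpha)\,v_\alpha\big)\;}
\label{eq:main}
\end{equation}
with an error $O(\Kn^2E_\alpha\psi)$ for each parton.

Equation~(\ref{eq:main}) is our main result. To this order, the entire non-equilibrium history of a soft parton is equivalent to free streaming over the length $\ell$, followed by instantaneous deposition. This holds for any flow and for every bin of $\xi$ at once. The displacement is causal and conserves angular momentum. It is an instance of the initial slip between kinetic and hydrodynamic data discussed by Grad \cite{Grad}.

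The length $\ell$ is not a new parameter. Equation~(\ref{eq:ell}) is the integral equation for the shear viscosity, and the same function gives the viscous correction of the parton distribution \cite{DMT},
\begin{equation}
\delta f=-\tilde f\,\ell(E)\,\frac{E}{T}\,v^{\langle i}v^{j\rangle}\partial_iu^j .
\end{equation}
Its stress tensor yields $\eta=(E,\ell E)/(15T)$, while $w=(E,E)/(3T)$. At frequency $\omega$, one replaces $C_0$ by $C_0-i\omega$, and $\eta$ becomes $\eta(1+i\omega\tau_\pi+\dots)$ with $\eta\tau_\pi=(\ell E,\ell E)/(15T)$ \cite{York}. Averages with the weight $E^2\tilde f$ therefore satisfy
\begin{equation}
\overline{\ell}=5\lambda,\qquad \overline{\ell^2}=5\lambda\,\tau_\pi .
\label{eq:sum}
\end{equation}
The weight is centered near $E=5T$, which is close to $p_{\rm cut}$ in the hot plasma. If the relaxation time of the fluid is chosen as $\tau_\pi=5\lambda$, the variance vanishes and $\ell=5\lambda$ for all partons. For $\eta/s=0.15$ and $T=0.3$ GeV this is about 0.5 fm.

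We can now show that Eq.~(\ref{eq:main}) does not depend on the cut-off. Lowering $p_{\rm cut}$ replaces some deposited partons by their descendants. Equation~(\ref{eq:back}) states that the mean of $\sum_\alpha\epsilon_\alpha\Phi(x_\alpha,p_\alpha)$ is unchanged by such further transport. Since Eq.~(\ref{eq:main}) equals this sum up to $O(\Kn^2)$, so does its mean for any $p_{\rm cut}$ at which $\ell\ll L$. This requires that the transport rates and $\ell$ come from the same collision term over the range in which $p_{\rm cut}$ is varied.

In a single event the change is $O(\Kn)$, because the descendants carry the same total four-momentum and stay within a distance of order $\ell$. As its mean vanishes at this order, it enters smooth nonlinear functions of the jet momentum only at $O(\Kn^2)$. The conclusion therefore extends to the jet selection and to the momentum fraction relative to the jet.

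The instantaneous result, Eq.~(\ref{eq:LO}), omits the term
\begin{equation}
\sum_\alpha\epsilon_\alpha\,\ell(E_\alpha)\,E_\alpha\,v_\alpha^{\langle i}v_\alpha^{j\rangle}\,\partial_i\psi_j(x_\alpha).
\label{eq:miss}
\end{equation}
This term depends on the cut-off. By Eq.~(\ref{eq:sum}) it is also linear in $\eta/s$. Varying $\eta/s$ in the fluid while keeping Eq.~(\ref{eq:old}) thus gives only part of the first-order viscosity dependence.

There are two simple checks. In the relaxation time approximation, a parton flies for a mean time $\tau_R$ before it equilibrates, and Eq.~(\ref{eq:ell}) gives $\ell=\tau_R$. Also, Eq.~(\ref{eq:miss}) vanishes if the injected partons have no quadrupole moment. The leading-logarithmic source of Ref.~\cite{HTC} contains only a monopole and a dipole, and the first-order coefficient found there is indeed zero.

\section{$\gamma$-jet fragmentation function with nonlinear medium response}

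CoLBT-hydro solves the nonlinear fluid equations, and this brings in a dependence on $\sigma$. We write
\begin{equation}
T^{\mu\nu}=\bar T^{\mu\nu}+\mathcal L^{\mu\nu}[b]+X^{\mu\nu},
\end{equation}
where the bar denotes the background and the four fields $b$ are fixed by $X^{\mu\nu}\bar u_\nu=0$. Then $b$ is exactly the linear response to the source $J^\nu-\partial_\mu X^{\mu\nu}$, and
\begin{equation}
\delta N=\int d^4x\left(\psi\cdot J+X^{\mu\nu}\partial_\mu\psi_\nu\right)+Q[b].
\label{eq:exact}
\end{equation}
Here $Q$ is the part of the Cooper-Frye integral that is nonlinear in $b$.

Let $g^i=T^{0i}$ in the background rest frame. To second order, $T^{00}=e+g^2/w$ and $T^{ij}=\delta^{ij}e/3+g^ig^j/w$. The remainder is therefore the Reynolds stress
\begin{equation}
X^{ij}=g^{\langle i}g^{j\rangle}/w,
\end{equation}
up to viscous terms of relative order $\lambda k$ for modes of wave number $k$.

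We consider widths in the range
\begin{equation}
\lambda\ll\sigma\ll\sqrt{\lambda L}.
\label{eq:window}
\end{equation}
The modes sensitive to $\sigma$ have $k\sim1/\sigma$. They are hydrodynamic, and they decay in a time $\sigma^2/\lambda\ll L$. They do not reach freeze-out, and during their lifetime the background and $\partial\psi$ are constant. The leading dependence of Eq.~(\ref{eq:exact}) on $\sigma$ is thus that of $S^{ij}\partial_i\psi_j$, with $S^{ij}=\int d^4x\,X^{ij}$ evaluated in a uniform medium.

In Fourier space, the parts of $\vec g$ transverse and parallel to $\vec k$ are
\begin{equation}
\vec g_T=\frac{\vec J_T}{\lambda k^2-i\omega},\qquad
g_L=\frac{i(\omega J_L+c_s^2kJ^0)}{\omega^2-c_s^2k^2+i\Gamma k^2\omega},
\end{equation}
with $c_s^2=1/3$ and $\Gamma=4\lambda/3$. For $\lambda k\ll1$ their squares are narrow Lorentzians,
\begin{align}
\frac{1}{\omega^2+\lambda^2k^4}&\to\frac{\pi\delta(\omega)}{\lambda k^2},\nonumber\\
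|g_L|^2&\to\sum_\pm|J_L\pm c_sJ^0|^2\,\frac{\pi\delta(\omega\mp c_sk)}{2\Gamma k^2}.
\end{align}
Interference and non-resonant terms are smaller by $\lambda k$. Parseval's theorem gives
\begin{align}
S^{ij}={}&\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{wk^2}\bigg[\frac{J_T^{\langle i}J_T^{*j\rangle}\big|_{\omega=0}}{2\lambda}\nonumber\\
&+\frac{\hat k^{\langle i}\hat k^{j\rangle}}{4\Gamma}\sum_\pm|J_L\pm c_sJ^0|^2_{\omega=\pm c_sk}\bigg].
\label{eq:S}
\end{align}

We describe the deposits as independent impulses $P^\mu$ along the path $\vec x=\vec n\,t$. Their mean rate of transfer is $Fn^\mu$, with $n^\mu=(1,\vec n)$ and $F=dE/dx$. Their second moment per unit time is $M^{\mu\nu}=\langle\sum P^\mu P^\nu\rangle/\Delta t$. The power spectrum of the source is then
\begin{equation}
\frac{\langle J^\mu J^{*\nu}\rangle}{\Delta t}=e^{-k^2\sigma^2}\!\left[2\pi F^2n^\mu n^\nu\delta(\omega-\vec k\cdot\vec n)+M^{\mu\nu}\right].
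\end{equation}

For the mean force, the diffusion term in Eq.~(\ref{eq:S}) selects $\vec k\cdot\vec n=0$. Its contribution to $dS^{ij}/dt$ is
\begin{equation}
\frac{F^2}{4\pi\eta}\,n^{\langle i}n^{j\rangle}\int\frac{dk}{k}\,e^{-k^2\sigma^2}.
\end{equation}
The integral is cut off at $k\sim(\lambda L)^{-1/2}$ by the background, independently of $\sigma$. The sound term selects the Mach angle, $\hat k\cdot\vec n=\pm c_s$. On this cone the average of $\hat k^{\langle i}\hat k^{j\rangle}$ is $\tfrac12(3c_s^2-1)\,n^{\langle i}n^{j\rangle}=0$. The Mach cone therefore does not contribute to the logarithm.

For the fluctuating part, the angular averages of $P_T^{\langle i}P_T^{j\rangle}$ and $\hat k^{\langle i}\hat k^{j\rangle}P_L^2$ are $7/15$ and $2/15$ times $P^{\langle i}P^{j\rangle}$, where $T$ and $L$ again refer to $\vec k$. The term in $(P^0)^2$ averages to zero. The bracket in Eq.~(\ref{eq:S}) becomes $M^{\langle ij\rangle}e^{-k^2\sigma^2}$ times
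\begin{equation}
\frac{7}{30\lambda}+\frac{1}{15\Gamma}=\frac{17}{60\lambda}.
\end{equation}
The same combination renormalizes the viscosity of a thermally fluctuating fluid \cite{KMR}, which checks the algebra. The remaining integral is $\int d^3k\,e^{-k^2\sigma^2}/[(2\pi)^3k^2]=1/(4\pi^{3/2}\sigma)$.

By axial symmetry $M^{\langle ij\rangle}=M\,n^{\langle i}n^{j\rangle}$, which defines $M$. The $\sigma$-dependent part of $dS^{ij}/dt$ is then $-F\ell_{\rm nl}\,n^{\langle i}n^{j\rangle}$, with
\begin{equation}
\boxed{\;\ell_{\rm nl}=\frac{F}{4\pi\eta}\ln\frac{\sigma}{\sigma_0}-\frac{17M}{240\,\pi^{3/2}\eta\,\sigma F}\;}
\label{eq:nl}
\end{equation}
and $\sigma_0$ a constant. According to Eq.~(\ref{eq:null}), this stress is canceled by displacing the deposits by $\ell_{\rm nl}n^\mu$. The cancellation holds at second order in the deposited momentum, up to relative corrections that vanish with $\lambda/\sigma$ and $\sigma^2/(\lambda L)$.

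The width $\sigma$ thus acts as a renormalization scale. Related logarithms are known in laminar far wakes \cite{Stewartson} and for classical sources of codimension two \cite{GW}. The constant $\sigma_0$ represents the nonlinear physics at the microscopic scale, which hydrodynamics cannot determine. It is the only such constant at this order, since axial symmetry allows only one traceless stress.

A calculation of the fragmentation function that includes both corrections proceeds as follows:
\begin{itemize}
\item Propagate hard partons and collect soft and negative partons as in CoLBT-hydro.
\item Let each collected parton stream freely for the rest-frame time $\ell(E)$, normalized by Eq.~(\ref{eq:sum}).
\item Solve the nonlinear fluid equations with
\begin{equation}
J^\nu=\sum_\alpha\epsilon_\alpha p_\alpha^\nu\,G_\sigma\big(x-x_\alpha-\ell(E_\alpha)v_\alpha-\ell_{\rm nl}n\big),
\label{eq:new}
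\end{equation}
and evaluate Eq.~(\ref{eq:N}) as before.
\end{itemize}
A linearized calculation such as that of Ref.~\cite{EWake} can use the same displacement $\ell$, with $\ell_{\rm nl}$ omitted.

For $F=3$ GeV/fm, $T=0.3$ GeV, $s=15T^3$ and $\eta/s=0.15$, one has $F/(4\pi\eta)\approx0.15$ fm, about a third of $\ell$. The factor $1/\eta$ agrees with the observation that linearization works better in a viscous fluid \cite{Wake20}. At these parameters the range in Eq.~(\ref{eq:window}) is narrow, so Eq.~(\ref{eq:nl}) should be read as the leading asymptotic behavior.

\section{$\gamma$-jet fragmentation function in a longitudinally expanding medium}

We now evaluate the linear response explicitly. We begin with the number of soft hadrons summed over all $\xi$ and all angles. An isothermal surface emits a fixed number $a_f$ of hadrons per unit entropy, since the shear correction $\delta f$ does not change the number current. In ideal flow $\partial_\mu(su^\mu)=u\cdot J/T$, so that $\psi^\mu=a_fu^\mu/T$. For any flow, the missing term in Eq.~(\ref{eq:miss}) is therefore
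\begin{equation}
-a_f\sum_\alpha\epsilon_\alpha\frac{E_\alpha}{T}\,\ell(E_\alpha)\,v_\alpha^{\langle i}v_\alpha^{j\rangle}\partial_iu^j .
\label{eq:anyflow}
\end{equation}

To compare it with the viscous correction to $\psi$, we take a conformal Bjorken flow with constant $\eta/s$ and define $\kappa=\lambda/\tau$. The Navier-Stokes equation and its first integral are
\begin{equation}
\frac{dT}{d\tau}=-\frac{T}{3\tau}\Big(1-\frac{4\kappa}{3}\Big),\qquad
\tau^{1/3}T\Big(1+\frac{2\kappa}{3}\Big)=\Lambda .
\end{equation}
After integration over $\vec x_\perp$ and the space-time rapidity $\eta_s$, a perturbation obeys the variation of this equation, because all other terms are divergences.

A deposit $E$ at time $\tau$ gives the integrated changes $\delta T=E/(3s\tau)$ and $\delta\Lambda=\tau^{1/3}\delta T$. Freeze-out at $T_f$ is delayed by $\delta\tau_f=3\tau_f^{2/3}\delta\Lambda/[T_f(1-4\kappa_f/3)]$. The extra entropy is
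\begin{equation}
s_f\,\delta\tau_f=\frac{E}{T}\,\frac{(1+2\kappa/3)^2}{(1+2\kappa_f/3)^2(1-4\kappa_f/3)},
\end{equation}
which equals $(E/T)(1+4\kappa/3)$ at first order. Adding Eq.~(\ref{eq:anyflow}), we find
\begin{equation}
\delta N_{\rm tot}=a_f\sum_\alpha\epsilon_\alpha\frac{E_\alpha}{T}\left[1+\frac{4\lambda+(1-3v_{\alpha z}^2)\,\ell(E_\alpha)}{3\tau}\right].
\label{eq:tot}
\end{equation}

For partons along a jet transverse to the beam and $\ell=5\lambda$, the viscous correction is $3\lambda/\tau$. Instantaneous thermalization gives $4\lambda/(3\tau)$, which is smaller by a factor $9/4$. At $\tau=2$ fm, $T=0.3$ GeV and $\eta/s=0.15$, the two values are 15\% and 7\%. For an isotropic deposit the difference vanishes.

We next turn to hadrons in the jet cone. By rotational symmetry about the beam, the deposited energy and longitudinal momentum produce a yield independent of the azimuth $\phi$. The transverse momentum produces a term in $\cos\phi$. We calculate the latter, $\delta N^-$, which is half the difference between the jet cone and the cone opposite in azimuth.

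Consider a deposit with momentum $P$ along $x$, and let $q=\tau\int d^2x_\perp T^{\tau x}$. In the orthonormal Bjorken frame,
\begin{equation}
T^{\tau x}=w\Big(1+\frac{2\kappa}{3}\Big)\delta u^x,\qquad T^{zx}=-\frac{\eta}{\tau}\,\partial_{\eta_s}\delta u^x,
\end{equation}
up to transverse derivatives. Momentum conservation becomes a diffusion equation in rapidity, as in Ref.~\cite{Gavin},
\begin{equation}
\tau\partial_\tau q=\hat\kappa\,\partial_{\eta_s}^2q,\qquad \hat\kappa=\frac{\kappa}{1+2\kappa/3}\propto\tau^{-2/3}.
\end{equation}
At freeze-out $q$ is a Gaussian of area $P$, centered on the displaced deposit, with variance
\begin{equation}
\Delta^2=3(\hat\kappa-\hat\kappa_f).
\label{eq:var}
\end{equation}

We take one Boltzmann species of degeneracy $g_h$, with the usual distribution $f=f_0[1+p^\mu p^\nu\pi_{\mu\nu}/(2wT^2)]$ \cite{Teaney}. In the rest frame,
\begin{equation}
\frac{p^\mu p^\nu\pi_{\mu\nu}}{2wT^2}=\frac{\kappa}{3T^2}(p_T^2-2p_z^2)-\frac{\kappa}{T^2}\,p_xp_z\,\partial_{\eta_s}\delta u^x .
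\end{equation}
The boost by $\delta u^x$ replaces $E$ by $E-p_x\delta u^x$ and $p_x$ by $p_x-E\delta u^x$. The shift of the freeze-out surface is independent of $\phi$ and does not contribute. Collecting the linear terms gives
\begin{align}
\frac{d\,\delta N^-}{dy\,d^2p_T}={}&\frac{g_h\,p_T\cos\phi}{(2\pi)^3T_fw_f(1+2\kappa_f/3)}\int d\eta_s\,E\,e^{-E/T_f}\nonumber\\
&\times\bigg\{q\bigg[1+\kappa_f\frac{p_T^2-2p_z^2-2ET_f}{3T_f^2}\bigg]\nonumber\\
&\qquad-\kappa_f\frac{p_z}{T_f}\,\partial_{\eta_s}q\bigg\},
\label{eq:dip}
\end{align}
where now $E=m_T\cosh(y-\eta_s)$ and $p_z=m_T\sinh(y-\eta_s)$. For a massless gas, the $p_x$ moment of this spectrum is exactly $P$. For $\eta=0$ it reduces to the momentum term of the hybrid model formula \cite{Hybrid}.

For $\zeta=m_T/T_f\gg1$ the integral is Gaussian. On the jet axis, the mean of $(y-\eta_s)^2$ is $\Delta^2/(1+\zeta\Delta^2)$. For a narrow cone, $R^2\ll\zeta^{-1}+\Delta^2$, the fragmentation function is $\pi R^2p_T^2$ times Eq.~(\ref{eq:dip}) on the axis,
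\begin{align}
\delta N^-(\xi)\simeq{}&\frac{g_hR^2P\,m_Tp_T^3\,e^{-\zeta}}{8\pi^2T_fw_f}\,\frac{1}{\sqrt{1+\zeta\Delta^2}}\nonumber\\
&\times\bigg\{1+\frac{\kappa_f}{3}\bigg[\frac{p_T^2}{T_f^2}-4\zeta-\frac{\zeta}{1+\zeta\Delta^2}\bigg]\bigg\},
\label{eq:cone}
\end{align}
with $p_T=p_T^\gamma e^{-\xi}$ for the photon-based variable. For a parton with $v_z=0$ the displacement changes $\Delta^2$ only at $O(\kappa^2)$. Equation~(\ref{eq:cone}) is then complete at first order in $\Kn$.

Viscosity acts in two opposite ways. Diffusion carries momentum out of the cone in rapidity, and $\delta f$ hardens the spectrum. With the parameters used after Eq.~(\ref{eq:tot}) and $T_f=137$ MeV, one has $\Delta^2\approx0.115$ and $\kappa_f\approx0.0095$. For massless hadrons the two factors in Eq.~(\ref{eq:cone}) are 0.74 and 1.06 at $p_T=1$ GeV. At $p_T=2$ GeV they are 0.61 and 1.47, with a product of 0.90.

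A weak net dependence on $\eta/s$, like that reported in Ref.~\cite{Chen20}, can therefore result from a cancellation between two sizable effects. The diffusion factor is absent once the yield is integrated over rapidity, so comparing the cone with a wide rapidity strip separates them. These numbers omit radial flow and illustrate the mechanism only.

\section{Summary}

We have extended the calculation of the soft part of $\gamma$-jet fragmentation functions beyond instantaneous thermalization. For an arbitrary flow, the first-order correction to the source is a displacement of each soft parton along its own direction, Eq.~(\ref{eq:main}). The displacement is fixed by the viscous correction of the parton distribution and has the thermal average $5\eta/(sT)$. It reduces the error of the source, and the dependence on the cut-off, from first to second order in the Knudsen number.

The nonlinear response depends on the smearing width through the Reynolds stress of the wake. The further displacement in Eq.~(\ref{eq:nl}) removes the leading dependence, and both corrections are combined in Eq.~(\ref{eq:new}). For Bjorken flow, Eqs.~(\ref{eq:tot}) and (\ref{eq:cone}) give the viscosity dependence in closed form. In the soft multiplicity from a collinear deposit, the previously omitted term is larger than the one that was kept.

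We have not run the corrected model or made a new comparison with data, and we have not computed the constant $\sigma_0$. Non-conformal corrections along the jet path and partons released within a few $\ell$ of freeze-out lie outside the expansion. The hard part of the fragmentation function is unchanged, apart from the medium contribution to the jet momentum. A simulation with Eq.~(\ref{eq:new}) would determine the size of the correction for realistic radial flow.

\begin{thebibliography}{99}
\bibitem{CST} J.~Casalderrey-Solana, E.~V.~Shuryak and D.~Teaney, arXiv:hep-ph/0602183.
\bibitem{CMS} CMS Collaboration, Phys. Rev. Lett. \textbf{121}, 242301 (2018).
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. Lett. \textbf{123}, 042001 (2019).
\bibitem{Chen20} W.~Chen, S.~Cao, T.~Luo, L.-G.~Pang and X.-N.~Wang, arXiv:2005.09678.
\bibitem{Chen18} W.~Chen, S.~Cao, T.~Luo, L.-G.~Pang and X.-N.~Wang, Phys. Lett. B \textbf{777}, 86 (2018).
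\bibitem{Yang} Z.~Yang, T.~Luo, W.~Chen, L.-G.~Pang and X.-N.~Wang, arXiv:2203.03683.
\bibitem{Wake20} J.~Casalderrey-Solana, J.~G.~Milhano, D.~Pablos, K.~Rajagopal and X.~Yao, arXiv:2010.01140.
\bibitem{EWake} J.~Casalderrey-Solana, J.~G.~Milhano, D.~Pablos, K.~Rajagopal and X.~Yao, arXiv:2609.10679.
\bibitem{Wu} K.-Y.~Wu, Z.~Yang, L.-G.~Pang and X.-N.~Wang, arXiv:2605.17511.
\bibitem{An} X.~An and M.~Spali\'nski, arXiv:2612.45169.
\bibitem{Tachibana} Y.~Tachibana \emph{et al.}, arXiv:2002.12250.
\bibitem{CY} P.~M.~Chesler and L.~G.~Yaffe, Phys. Rev. D \textbf{78}, 045013 (2008).
\bibitem{HTC} J.~Hong, D.~Teaney and P.~M.~Chesler, arXiv:1110.5292.
\bibitem{Bog} K.~Boguslavski, F.~Lindenbauer, A.~Mazeliauskas, A.~Takacs and F.~Zhou, arXiv:2510.25669.
\bibitem{Soudi} I.~Soudi and A.~Takacs, arXiv:2607.26143.
\bibitem{Kurkela} A.~Kurkela, I.~Moult, A.~Soloviev and U.~A.~Wiedemann, arXiv:2607.26851.
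\bibitem{AMY} P.~Arnold, G.~D.~Moore and L.~G.~Yaffe, JHEP \textbf{01}, 030 (2003).
\bibitem{Lewins} J.~Lewins, \emph{Importance: The Adjoint Function} (Pergamon, Oxford, 1965).
\bibitem{Grad} H.~Grad, Phys. Fluids \textbf{6}, 147 (1963).
\bibitem{DMT} K.~Dusling, G.~D.~Moore and D.~Teaney, arXiv:0909.0754.
\bibitem{York} M.~A.~York and G.~D.~Moore, Phys. Rev. D \textbf{79}, 054011 (2009).
\bibitem{KMR} P.~Kovtun, G.~D.~Moore and P.~Romatschke, Phys. Rev. D \textbf{84}, 025006 (2011).
\bibitem{Stewartson} K.~Stewartson, J. Math. and Phys. \textbf{36}, 173 (1957).
\bibitem{GW} W.~D.~Goldberger and M.~B.~Wise, Phys. Rev. D \textbf{65}, 025011 (2002).
\bibitem{Gavin} S.~Gavin and M.~Abdel-Aziz, Phys. Rev. Lett. \textbf{97}, 162302 (2006).
\bibitem{Teaney} D.~Teaney, Phys. Rev. C \textbf{68}, 034913 (2003).
\bibitem{Hybrid} J.~Casalderrey-Solana, D.~Gulhan, J.~G.~Milhano, D.~Pablos and K.~Rajagopal, JHEP \textbf{03}, 135 (2017).
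\end{thebibliography}

\end{document}
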